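\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ALG}{\mathrm{ALG}}

\begin{document}

\title{Reallocating Many Goods without Priors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study exchange economies in which agents own shares of $m$ divisible goods and have private concave valuations with arbitrary complementarities. How much of the optimal welfare can be guaranteed when trade is voluntary and unsubsidized?

The answer is governed by $r$, the largest share of a good that one agent owns. For $r\le 1/2$ the best approximation ratio is $m^{\Theta(r)}\cdot\Theta(\log m)$, with no dependence on the number of agents. The upper bound comes from a prior-free, dominant-strategy, individually rational mechanism that has no expected deficit on any instance. The lower bound holds even for Bayesian mechanisms with known independent priors.

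When $r\log m$ is below a small constant, the optimal ratio $\Theta(\log m)$ is achieved with no deficit ex post, and valuations with decreasing marginals admit a constant approximation. For two-sided markets with $r=1/k$ we find the exact exponent of $m$, namely $1/k$, and attain it deterministically. A finite prior-free ratio is possible if and only if no good has a single owner.
\end{abstract}

\section{Introduction}

A competitive market allocates resources efficiently whatever the number of goods and however they complement each other, provided that preferences are convex \cite{AD54}. Once preferences are private this fails already for one good: Myerson and Satterthwaite \cite{MS83} showed that voluntary, unsubsidized trade between a buyer and a seller cannot be efficient. We ask how large the failure is in a general exchange economy, and which features of the economy determine it.

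Blumrosen and Dobzinski \cite{BD14} approached reallocation through approximation. For combinatorial exchanges with subadditive valuations they gave an $O(H_t)$-approximation that uses the medians of the agents' distributions, where $t$ bounds the number of items in an endowment and $H_t$ is the harmonic number. For Arrow-Debreu markets they gave a prior-free constant approximation, when there is \emph{one} good and nobody owns more than a third of it.

Since then, sharp welfare bounds have been found for bilateral trade \cite{JGC26,Lin26,LQW26}. With several goods, constant approximations are known for complement-free buyers and additive or unit-supply sellers, given priors or samples \cite{Col17,DFLLR21,BK21}. Prior-free mechanisms in the tradition of McAfee \cite{McA92} handle single-parameter traders, a single good \cite{MUDA,ZCXD24}, or gross substitutes in markets with a large volume of trade \cite{MIDA}. Complements bring the further obstacle of holdout, since a buyer may need the consent of many owners \cite{MP90,EGR26}. Kominers and Weyl \cite{KW12} discuss when competition can overcome it. We know of no earlier worst-case guarantee for general concave valuations over two or more goods.

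We treat this general model. Every agent may both buy and sell, and a single agent may demand the whole supply. Our mechanisms are truthful and individually rational for every outcome of their coins, and they use no distributional information. They are weakly budget balanced on every instance, either ex post or in expectation over their own coins. The main parameter is the largest share $r$ of any good that one agent owns.

\subsubsection*{Arrow-Debreu Markets}

\noindent\textbf{Theorem:} For $m\ge2$ goods and $r\le\frac12$, the best approximation ratio of a truthful, individually rational mechanism that is budget balanced in expectation is $m^{\Theta(r)}\cdot\Theta(\log m)$. The upper bound is prior free. The lower bound applies to all Bayesian incentive compatible mechanisms with known independent priors.

\vspace{0.1in}\noindent
Thus the loss is polynomial when each good has a constant number of owners. It falls to $\Theta(\log m)$ with about $\log m$ equal owners per good, and further dispersion does not reduce its order. In that range a prior-free dominant-strategy mechanism matches, up to a constant, the worst-case guarantee of the Bayesian second best.

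The upper bound in fact has $H_t$ in place of $\log m$, where $t$ is the largest number of different goods in one endowment. So with $t=O(1)$ and $r=O(1/\log m)$ the ratio is constant, despite arbitrary complementarities. If $r\log m$ is small enough, the budget is also balanced ex post. Finally, the ratio is finite for every $r<1$. Without priors no finite ratio is possible in bilateral trade \cite{DFLLR21}, and we conclude that monopoly is the only source of this impossibility.

Here is the idea. We offer each seller a price for fractions of his endowment, and resell through VCG with a penalty that covers these prices. A buyer may need every good, so each good must have willing sellers, while the sum of the prices must stay low. We therefore approach the sellers one by one and raise the prices of the goods of those who refuse. Such multiplicative updates are familiar from multi-unit combinatorial auctions \cite{BGN03}.

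This procedure is not truthful: a seller's answer changes his competitors' prices, and hence how much he sells. To repair it, we compute his sales under both possible answers and buy the larger amount. The answer no longer matters to him, but now we pay for goods that no buyer pays for. The last step is to replace each answer by a random one with a small probability. Both scenarios are then played out with paying buyers, and a markup on the real trades finances the unneeded purchases. This is randomized response \cite{War65}. Noise of this kind is a standard route to approximate truthfulness \cite{MT07}; here truthfulness is exact, and the noise serves to balance the budget.

We build on three ideas of \cite{BD14}: a random division into buyers, sellers and a statistics group, rationing sellers at a fixed price, and harmonic penalties in VCG. The last was developed further by Dobzinski and Ovadia \cite{DO17}. Our lower bound combines holdout with an equal-revenue argument of the kind used for excludable public goods \cite{DMRS08}.

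\subsubsection*{Decreasing Marginal Values}

The lower bound relies on complementarities. Without them, the one-good theorem of \cite{BD14} extends to any number of goods with dispersed ownership.

\vspace{0.1in}\noindent\textbf{Theorem:} If valuations have decreasing marginals and $r\le 1/(1000\ln 2m)$, there is a prior-free, truthful, individually rational mechanism that is budget balanced in expectation and achieves a constant approximation.

\subsubsection*{Two-Sided Markets}

When it is known who buys and who sells, we can identify the exponent of $m$.

\vspace{0.1in}\noindent\textbf{Theorem:} In two-sided markets with $n$ agents and $r=1/k\le\frac12$ there is a deterministic, prior-free, truthful, individually rational and budget balanced $O(m^{1/k}\log (2m)\log n)$-approximation. No smaller exponent of $m$ is possible, even for Bayesian mechanisms.

\subsubsection*{Conclusions and Future Directions}

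Our constants are large and we have not optimized them. When agents may both buy and sell, we determine the exponent of $m$ only up to a constant factor. We do not know whether the main bound can be achieved with ex post budget balance for all $r$, or with strong budget balance. It is also open whether decreasing marginals allow a constant approximation with just two owners per good.

\subsubsection*{Organization}

Section \ref{sec:model} sets up the model. Section \ref{sec:main} presents the main mechanism and Section \ref{sec:lower} the lower bounds. Sections \ref{sec:dm} and \ref{sec:two} treat decreasing marginals and two-sided markets.

\section{The Framework}\label{sec:model}

There are $n\ge2$ agents and $m$ divisible goods, with one unit of each. Agent $i$ has a publicly known endowment $e_i\in[0,1]^m$, and $\sum_i e_{ij}=1$ for every good $j$. Let $r$ be an upper bound on all the $e_{ij}$, and let $t$ be the largest number of nonzero coordinates in an endowment. Goods may be discarded.

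Agent $i$ has a private valuation $v_i:[0,1]^m\to\mathbb R_+$ that is continuous and nondecreasing, with $v_i(0)=0$. Valuations are concave, except in Section \ref{sec:dm}. Utility is value minus payment. Write $c_i=v_i(e_i)$, and for a set $T$ of agents write $c(T)=\sum_{i\in T}c_i$ and $e_j(T)=\sum_{i\in T}e_{ij}$. The initial welfare is $C=\sum_i c_i$.

A mechanism maps reported valuations to a random allocation and payments. We use the following notions.
\begin{itemize}
\item \textbf{Truthfulness.} For every outcome of the coins, reporting $v_i$ is a dominant strategy.
\item \textbf{Individual rationality.} For every outcome of the coins, a truthful agent $i$ has utility at least $c_i$.
\item \textbf{Budget balance.} For every profile of reports, the total payment to the mechanism is nonnegative. This holds \emph{ex post} if it holds for all outcomes of the coins, and \emph{in expectation} if it holds on average over the coins.\footnote{Charging every agent his expected payment turns the second property into the first. Truthfulness and individual rationality then hold in expectation over the coins.}
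\item \textbf{Approximation.} Let $(o_1,\dots,o_n)$ be an optimal allocation, $\OPT=\sum_i v_i(o_i)$, and let $\ALG$ be the expected total value of the mechanism's allocation. The ratio is $\alpha$ if $\ALG\ge\OPT/\alpha$ for every profile.
\end{itemize}

We use three standard facts. First, individual rationality and budget balance in expectation imply
\begin{equation}\label{eq:initial}
\ALG\ge C.
\end{equation}
Second, $v_i(\theta x)\ge\theta v_i(x)$ for $\theta\in[0,1]$.

The third concerns \emph{VCG with a penalty}. Let outcomes $x=(x_b)_{b\in B}$ range over a set that is closed under replacing any $x_b$ by $0$, and denote the result of this replacement by $x_{-b}$. Choose $x$ to maximize the total value of the buyers in $B$ minus a penalty $P(x)$, where neither the set nor $P$ depends on their reports. Charge buyer $b$ so that his gain in utility equals this maximum minus the maximum subject to $x_b=0$. This is truthful and individually rational for the buyers. Since $x_{-b}$ is a candidate in the second maximization,
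\begin{equation}\label{eq:vcg}
\text{buyer $b$ pays at least } P(x)-P(x_{-b}).
\end{equation}

\section{Arrow-Debreu Markets}\label{sec:main}

\begin{theorem}\label{thm:main}
For every $r<1$ there is a prior-free, truthful, individually rational mechanism that is budget balanced in expectation and has approximation ratio
\[
O\!\left((1-r)^{-5}\; m^{17r/(1-r)}\; H_t\right).
\]
If $r\le\frac12$ and $r\ln m\le10^{-4}$, then ratio $O(H_t)$ can be achieved with ex post budget balance.
\end{theorem}

We first explain how to trade when prices for the sellers are given, and then how to find the prices.

\subsection{Detour: Reselling Fractions of Endowments}\label{sec:resale}

Suppose we are given disjoint sets $B$ of buyers and $S$ of sellers, a price $\rho_i\ge0$ for each seller, and a markup $K\ge1$. Seller $i$ \emph{sells a fraction} $y$ if he gives up $ye_i$ and receives $y\rho_i$. His \emph{capacity} $z_i$ is the largest maximizer in $[0,1]$ of the concave function $v_i((1-y)e_i)+y\rho_i$.

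For any $\bar y\ge0$, the quantity $\min\{z_i,\bar y\}$ is his best choice in $[0,\bar y]$. Making him sell this fraction is therefore truthful and individually rational, as long as $\rho_i$ and $\bar y$ do not depend on his report.

A \emph{plan} $x$ specifies, for each $b\in B$, $i\in S$ and $j$ with $e_{ij}>0$, the fraction $x_{bij}\ge0$ of $i$'s holding of good $j$ that goes to $b$. It must satisfy $u_{ij}:=\sum_b x_{bij}\le z_i$. Buyer $b$ ends up with $e_{bj}+\sum_i x_{bij}e_{ij}$ of good $j$. To carry out the plan, it suffices that each seller $i$ sells the fraction $y_i=\max_j u_{ij}$ (with $y_i=0$ if $e_i=0$).

For a nonnegative vector $u$ with sorted coordinates $u_{(1)}\ge u_{(2)}\ge\cdots$, let
\[
\Psi(u)=\sum_{\ell}\frac{u_{(\ell)}}{\ell}=\int_0^\infty H_{N(\theta)}\,d\theta,
\qquad\text{where } N(\theta)=|\{j:u_j>\theta\}|,\quad H_0=0 .
\]
The function $\Psi$ is a maximum of linear functions, one for each ordering of the coordinates, so it is convex. The \emph{resale auction} runs VCG over plans with the penalty $K\sum_i\rho_i\Psi(u_i)$. Its objective is concave. Among the maximizers we select the unique one of least Euclidean norm.

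Call seller $i$ \emph{willing} if $\rho_i\ge2c_i$.

\begin{lemma}\label{lem:resale}
The resale auction has the following properties.
\begin{enumerate}
\item[(a)] The buyers pay at least $K\sum_i\rho_iy_i$ in total.
\item[(b)] For each seller, $y_i=\min\{z_i,y_i^*\}$, where $y_i^*$ does not depend on $z_i$.
\item[(c)] Let $Y\subseteq S$ consist of willing sellers, and let $\theta_b(Y)=\min_j(e_{bj}+e_j(Y))$. The total value of the buyers is at least
\[
\frac12\sum_{b\in B}\theta_b(Y)\,v_b(o_b)-\frac{KH_t}{2}\sum_{i\in S}\rho_i .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Fix a seller and omit his index. We use $H_N-H_{N'}\ge(N-N')/N$ for $N'\le N$, and then the fact that $1/N(\theta)$ is nondecreasing:
\[
\Psi(u)-\Psi(u-x_b)\ \ge\ \sum_{j}\int_{u_j-x_{bj}}^{u_j}\frac{d\theta}{N(\theta)}
\ \ge\ \sum_{j:u_j>0}\frac{x_{bj}}{u_j}\int_0^{u_j}\frac{d\theta}{N(\theta)} .
\]
The sum of the right side over $b$ is $\sum_j\int_0^{u_j}d\theta/N(\theta)=\max_j u_j$. Now apply \eqref{eq:vcg}.

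(b) Let $x^*$ be the plan selected when $z_i$ is replaced by $1$, and let $y_i^*$ be the fraction it needs from $i$. If $y_i^*\le z_i$, then $x^*$ is also selected under $z_i$. Otherwise let $x\neq x^*$ be the selected plan. If $y_i<z_i$, a small step from $x$ toward $x^*$ is feasible. By concavity this step either increases the objective, or keeps it maximal and decreases the norm. Both are impossible, so $y_i=z_i$.

(c) The function $h(s)=v_i(se_i)$ is concave, with $h(0)=0$ and $h(\frac12)\le c_i$. Its slopes on $[\frac12,1]$ are thus at most $2c_i$, so a willing seller has $z_i\ge\frac12$. Hence the plan with $x_{bij}=o_{bj}/2$ for $i\in Y$, and $0$ otherwise, is feasible. Its penalty is at most $\frac12KH_t\sum_i\rho_i$. It leaves buyer $b$ with $e_{bj}+o_{bj}e_j(Y)/2\ge\theta_b(Y)o_{bj}/2$ of each good $j$, which is worth at least $\theta_b(Y)v_b(o_b)/2$. The selected plan has at least the same objective and a nonnegative penalty.
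\end{proof}

\subsection{The Noisy Pricing Mechanism}

Set
\[
\delta=\frac{1-r}{9},\qquad \ln\gamma=1+\frac{4r\ln m}{1-r},\qquad q=\frac{\delta}{2\gamma}.
\]

\begin{enumerate}
\item Independently, each agent joins the statistics group $A$ with probability $q$, the buyers $B$ with probability $q$, and otherwise the sellers $S$. Agents in $A$ do not trade. Let $\Lambda=c(A)/q^2$.

\item For each seller draw an independent coin $\xi_i$, equal to $0$, $1$ or $*$ with probabilities $q$, $q$ and $1-2q$.

\item\label{step:prices} Give each good the weight $w_j=1$. Process the sellers in a fixed order. For seller $i$:
\begin{enumerate}
\item Let $W=\sum_jw_j$ and $d_i=\sum_jw_je_{ij}/W$. His price is $\rho_i=\Lambda d_i$.
\item His \emph{signal} is $s_i=\xi_i$ if $\xi_i\ne*$. Otherwise $s_i=0$ if he is willing, and $s_i=1$ if he is not.
\item Multiply each $w_j$ by $1+(\gamma-1)e_{ij}/r$ if $s_i=1$, and by $1-\delta e_{ij}/r$ if $s_i=0$.
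\end{enumerate}

\item\label{step:auction} Run the resale auction with these prices and markup $K=1/q$. This determines the bundles and payments of the buyers.

\item For each seller $i$ and $\sigma\in\{0,1\}$, simulate Steps \ref{step:prices} and \ref{step:auction} with $\xi_i$ replaced by $\sigma$, keeping all reports and all other coins. Let $y_i^\sigma$ be the fraction needed from $i$ in this simulation. Seller $i$ sells the fraction $\max\{y_i^0,y_i^1\}$ at price $\rho_i$. Unused goods are discarded.
\end{enumerate}

The real run coincides with the simulation for $\sigma=s_i$. So $y_i=y_i^{s_i}$, and the allocation is feasible.

\begin{claim}
The mechanism is truthful, individually rational and budget balanced in expectation.
\end{claim}

\begin{proof}
Fix the coins. Agents in $A$ keep their endowments. The buyers take part in VCG, and their reports affect neither prices nor capacities.

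The price $\rho_i$ depends only on $A$ and on earlier sellers. In each of the two simulations for $i$ his signal is fixed, so his report enters only through $z_i$. By Lemma \ref{lem:resale}(b), $y_i^\sigma=\min\{z_i,\bar y^\sigma\}$ for some $\bar y^\sigma$ that does not depend on his report. He therefore sells $\min\{z_i,\max\{\bar y^0,\bar y^1\}\}$, which is truthful and individually rational.

For the budget, condition on all randomness except $\xi_i$. This fixes $\rho_i$, $y_i^0$ and $y_i^1$, and each value of $s_i$ still has probability at least $q$. Hence $\E[\rho_iy_i]\ge q\,\E[\rho_i\max\{y_i^0,y_i^1\}]$. By Lemma \ref{lem:resale}(a) the buyers pay at least $\frac1q\sum_i\rho_iy_i$, which covers the expected payment to the sellers.
\end{proof}

We turn to the prices. Let $R_j=\sum_{i:s_i=1}e_{ij}$ and $R=\max_jR_j$.

\begin{claim}\label{cl:potential}
Fix $A,B,S$, and suppose that $c(A)>0$ or $c(S)=0$. With $0/0=0$, and with expectations over the coins $\xi_i$,
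\[
\E[R]\ln\gamma+\frac\delta2\,\E\Big[\sum_{i\in S}d_i\Big]\ \le\ r\ln m+2\delta+\delta q\,\frac{c(S)}{c(A)} .
\]
\end{claim}

\begin{proof}
For $a\in[0,1]$ we have $1+(\gamma-1)a\ge\gamma^a$ and $1-\delta a\ge e^{-2\delta a}$. So the final weights satisfy $r\ln w_j\ge R_j\ln\gamma-2\delta$.

A signal $1$ multiplies $W$ by $1+(\gamma-1)d_i/r$, and a signal $0$ multiplies it by $1-\delta d_i/r$. Thus at the end
\[
r\ln W\le r\ln m+\gamma\sum_{i:s_i=1}d_i-\delta\sum_{i\in S}d_i .
\]
Since $w_j\le W$ for every $j$,
\[
R\ln\gamma+\delta\sum_{i\in S}d_i\le r\ln m+2\delta+\gamma\sum_{i:s_i=1}d_i .
\]
If $s_i=1$, then $\xi_i=1$ or $i$ is unwilling. As $d_i$ is independent of $\xi_i$, sellers of the first kind contribute $\gamma q\,\E[\sum_id_i]=\frac\delta2\E[\sum_id_i]$ to the expectation of the last term. An unwilling seller has $\Lambda d_i<2c_i$. So sellers of the second kind contribute at most $2\gamma c(S)/\Lambda=\delta q\,c(S)/c(A)$, and there are none if $c(S)=0$.
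\end{proof}

The next two claims say that the prices are low and that they attract a supply of every good.

\begin{claim}\label{cl:cost}
$\E[\sum_{i\in S}\rho_i]\le 6C\ln\gamma/q$.
\end{claim}

\begin{proof}
Given the roles, Claim \ref{cl:potential} bounds the expectation by
\[
\frac{c(A)}{q^2}\Big(\frac{2r\ln m}{\delta}+4\Big)+\frac{2c(S)}{q}.
\]
This also holds when $c(A)=0$, as all prices are then zero. Since $\E[c(A)]=qC$ and $c(S)\le C$, the total is at most $\frac Cq\big(6+\frac{18r\ln m}{1-r}\big)\le 6C\ln\gamma/q$.
\end{proof}

For an agent $b$, let $a(b)$ be an agent with the largest $c_a$ among $a\ne b$. Let $F_b$ be the event that $b\in B$ and $a(b)\in A$. It has probability $q^2$. Let $Y$ be the set of all willing sellers.

\begin{claim}\label{cl:supply}
$\E[\theta_b(Y)\mid F_b]\ge(1-r)/2$ for every agent $b$.
\end{claim}

\begin{proof}
All expectations in this proof are conditioned on $F_b$. Let $N'$ be the set of agents other than $b$ and $a=a(b)$. Their roles remain independent. Put $A'=A\cap N'$.

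For $i\in N'$ with $c_i>0$ we have $c(A)\ge c_i+c(A'\setminus\{i\})$, because $c_a\ge c_i$. Therefore
\[
\E\Big[\frac{c_i}{c(A)}\Big]\le\E\Big[\frac{c_i}{c_i+c(A'\setminus\{i\})}\Big]
=\frac1q\,\E\Big[\frac{c_i\one[i\in A']}{c(A')}\Big].
\]
Summing over $i$ gives $\E[c(S)/c(A)]\le1/q$. Also, $c(A)=0$ forces $c(S)=0$. So Claim \ref{cl:potential} yields
\[
\E[R]\ln\gamma\le r\ln m+3\delta .
\]

Call $i\in N'$ \emph{lost} if he is not a seller, or is a seller with $\xi_i=0$. These events are independent, and each has probability at most $3q$. Let $D_j$ be the amount of good $j$ owned by lost agents, and let $D=\max_jD_j$. Then
\[
\E[\gamma^{D_j/r}]\le\prod_{i\in N'}\big(1+3q(\gamma-1)e_{ij}/r\big)\le e^{3q\gamma/r}=e^{1.5\delta/r}.
\]
Summing over $j$ and using Jensen's inequality, $\E[D]\ln\gamma\le r\ln m+1.5\delta$.

An agent of $N'\setminus Y$ is lost or has signal $1$. Hence $\theta_b(Y)\ge1-r-D-R$, where the term $r$ accounts for agent $a$. Finally,
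\[
\E[D+R]\le\frac{2r\ln m+4.5\delta}{\ln\gamma}=\frac{1-r}{2}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of the first part of Theorem \ref{thm:main}]
Lemma \ref{lem:resale}(c) and Claims \ref{cl:cost} and \ref{cl:supply} give
\begin{equation}\label{eq:welfare}
\ALG\ \ge\ \frac{q^2(1-r)}{4}\,\OPT-\frac{3H_t\ln\gamma}{q^2}\,C .
\end{equation}
By \eqref{eq:initial}, the ratio is at most $16H_t\ln\gamma/((1-r)q^4)$. It remains to substitute $q=(1-r)/(18\gamma)$ and $\gamma^4\ln\gamma=O(m^{17r/(1-r)})$.
\end{proof}

\subsection{Ex Post Budget Balance}

When ownership is dispersed, we can afford to buy only from sellers whose signals ignore their reports.

\begin{proof}[Proof of the second part of Theorem \ref{thm:main}]
Keep Steps 1--3. Admit to the resale auction only the sellers with $\xi_i=0$, and let each of them sell exactly $y_i$. The other sellers do not trade. The report of an admitted seller affects only his capacity. By Lemma \ref{lem:resale}(a) and (b), this mechanism is truthful, individually rational and ex post budget balanced.

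Let $Y'=\{i\in Y:\xi_i=0\}$ and $\Delta_j=\frac q2e_j(Y)-e_j(Y')$. Fix the roles. Whether $i\in Y$ is determined by the coins of earlier sellers, and for $a\in[0,1]$,
\[
\E\big[e^{-a\one[\xi_i=0]}\big]=1-q(1-e^{-a})\le e^{-qa/2}.
\]
Applying this seller by seller with $a=e_{ij}/r$ gives $\E[e^{\Delta_j/r}]\le1$. By Jensen's inequality, $\E[\max_j\Delta_j]\le r\ln m$.

Now $\theta_b(Y')\ge\frac q2\theta_b(Y)-\max_j\Delta_j$. The hypotheses give $\gamma<2.73$ and $q>\frac1{100}$, so Claim \ref{cl:supply} implies
\[
\E[\theta_b(Y')\mid F_b]\ge\frac q8-r\ln m\ge\frac1{1000}.
\]
Using $Y'$ in Lemma \ref{lem:resale}(c), we obtain \eqref{eq:welfare} with $q^2/2000$ as the coefficient of $\OPT$. Together with \eqref{eq:initial} this gives ratio $O(H_t)$.
\end{proof}

\section{Impossibility Results}\label{sec:lower}

A market is \emph{two-sided} if every agent is known to be either a buyer, with $e_i=0$, or a seller, with $e_i\ne0$ and $v_i(x)\le c_i$ for all $x$. Our lower bound already holds in such markets, and under weaker requirements than those of Section \ref{sec:model}.

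\begin{theorem}\label{thm:lower}
Fix $\epsilon\in(0,1)$. For all integers $k\ge1$ and $m\ge2$ there is a two-sided market with $m$ goods, $O(km)$ agents, shares of at most $1/k$, and independently distributed concave valuations, with the following property. Every mechanism that is Bayesian incentive compatible, interim individually rational and has no deficit ex ante satisfies
\[
\E[\OPT]\ \ge\ \Omega_\epsilon\big(m^{(1-\epsilon)/k}\log m\big)\cdot\E[\ALG].
\]
\end{theorem}

\begin{proof}
We may assume that $m$ is large in terms of $\epsilon$. The market depends on integers $d\ge1$ and $\nu\ge k$ and on a probability $p>0$, which we choose at the end.

There are $\nu$ sellers and $L=4^d$ buyers. For every buyer $b$ and every set $Q$ of $k$ sellers there is a good $(b,Q)$, owned in equal shares by the members of $Q$. We add worthless goods, owned equally by $k$ of the sellers, to bring the total to $m$. The valuations are
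\[
v_i(x)=c_i\cdot\min\Big\{1,\ k\min_{b,\;Q\ni i}x_{(b,Q)}\Big\},
\qquad v_b(x)=a_b\cdot\min_Qx_{(b,Q)} .
\]
Each $c_i$ is $1$ with probability $p$ and $0$ otherwise. Let $\eta=\nu/(8L)$. Each $a_b$ lies in $\{\eta2^\ell:0\le\ell\le d\}$, with $\Pr[a_b\ge\eta2^\ell]=2^{-\ell}$.

Let $T=\{i:c_i=1\}$ and $V=\sum_ba_b$. Let $Z$ be the number of buyers with the top value $\eta2^d$, divided by its expectation $2^d$. Then $\OPT\ge V$, $\E[V]=\frac\nu8(1+\frac d2)$, and $\E[Z^2]\le2$. Since $a_b\le\E[V]$ always, we also have $\E[V^2]\le2\E[V]^2$.

In an outcome of the mechanism, let $1-y_i$ and $x_b$ denote the factors that multiply $c_i$ and $a_b$ in the valuations above, and let $X=\max_bx_b\le1$. Seller $i$ retains at least $(1-y_i)/k$ of every good $(b,Q)$ with $i\in Q$. Therefore $X\le\frac1k\sum_{i\in Q}y_i$ for every $Q$. Averaging over $Q\subseteq T$,
\begin{equation}\label{eq:holdout}
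\sum_{i\in T}y_i\ge|T|\,X\qquad\text{whenever }|T|\ge k .
\end{equation}
Let $F$ be the event that $Z\le2$ and $|T|\ge\max\{k,p\nu/2\}$, and let $\beta=1-\Pr[F]$.

\begin{claim}
$\E[X]\le2\sqrt\beta$.
\end{claim}

\begin{proof}
By individual rationality, a seller with $c_i=1$ receives at least $\E[y_i\mid c_i=1]$ in expectation. A seller with $c_i=0$ can imitate him, so he receives no less. The sellers thus receive at least $\frac1p\E[\sum_{i\in T}y_i]$.

Let $U_\ell$ and $\bar x_\ell$ be the expected utility and the expected $x_b$ of buyer $b$ when his value is $\eta2^\ell$. Then $U_0\ge0$ and $U_{\ell+1}\ge U_\ell+\eta2^\ell\bar x_\ell$. For $\ell<d$ we have $\Pr[a_b>\eta2^\ell]=\Pr[a_b=\eta2^\ell]$. So his expected utility is at least $\sum_{\ell<d}\Pr[a_b=\eta2^\ell]\,\eta2^\ell\bar x_\ell$, and his expected payment is at most $\Pr[a_b=\eta2^d]\,\eta2^d\bar x_d$. The buyers thus pay at most $\frac\nu8\E[ZX]$.

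Budget balance, \eqref{eq:holdout} and the Cauchy--Schwarz inequality now give
\[
\frac\nu2\,\E[X\one_F]\ \le\ \frac\nu8\,\E[ZX]\ \le\ \frac\nu4\,\E[X\one_F]+\frac\nu8\sqrt{2\beta}.
\]
Hence $\E[X\one_F]\le\sqrt\beta$, and $\E[X]\le\sqrt\beta+\beta$.
\end{proof}

The welfare is at most $|T|+XV$, and $\E[XV]\le\sqrt{\E[X]\E[V^2]}\le2\beta^{1/4}\E[V]$. Thus
\begin{equation}\label{eq:lower}
\frac{\E[\ALG]}{\E[\OPT]}\le\frac{16p}{d}+2\beta^{1/4}.
\end{equation}

Take $d=\lfloor\frac\epsilon4\log_2m\rfloor$. Then $L\le m^{\epsilon/2}$, and a Chernoff bound gives $\Pr[Z>2]\le e^{-2^d/3}\le m^{-8}$. Write $u=(\ln m)/k$, and let $u_0\ge1$ be a sufficiently large constant depending on $\epsilon$.
\begin{itemize}
\item If $u\le u_0$, take $\nu=k$ and $p=1$. There are $L\le m$ goods of the form $(b,Q)$, and $|T|=k$ always.
\item If $u>u_0$, take $\nu=\lfloor ke^{(1-\epsilon/2)u-1}\rfloor$ and $p=e^{-(1-\epsilon)u}$. There are at most $L(e\nu/k)^k\le m$ such goods. Moreover, $p\nu\ge ke^{\epsilon u/2}/6\ge64ku=64\ln m$. So $p\nu/2\ge k$, and $\Pr[|T|<p\nu/2]\le e^{-p\nu/8}\le m^{-8}$.
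\end{itemize}
In both cases $\beta\le2m^{-8}$, $p\ge1/m$, and $p=O_\epsilon(m^{-(1-\epsilon)/k})$. The right side of \eqref{eq:lower} is then at most $19p/d$, which proves the theorem.
\end{proof}

A prior-free guarantee holds in expectation under every prior. Taking $k=\lceil1/r\rceil$ and $\epsilon=\frac14$, and recalling Theorem \ref{thm:main}, we get:

\begin{corollary}
For $m\ge2$ and $r\le\frac12$, the best ratio that can be guaranteed in all markets with $m$ goods and shares of at most $r$ lies between $\Omega(m^{r/2}\log m)$ and $O(m^{34r}\log m)$. This holds both for prior-free truthful, individually rational mechanisms that are budget balanced in expectation, and for the Bayesian mechanisms of Theorem \ref{thm:lower}.
\end{corollary}

The condition $r<1$ in Theorem \ref{thm:main} is necessary for every pattern of ownership. This is essentially the impossibility theorem of D\"utting et al.\ \cite{DFLLR21}. The appendix has a short proof for our model.

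\begin{proposition}\label{prop:monopoly}
If some good has a single owner, then no prior-free, truthful, individually rational mechanism that is budget balanced in expectation has a finite approximation ratio.
\end{proposition}

\section{Decreasing Marginal Values}\label{sec:dm}

In this section we replace concavity by \emph{decreasing marginals}:
\[
v_i(x+h)-v_i(x)\ge v_i(y+h)-v_i(y)\qquad\text{for all } x\le y \text{ and } h\ge0 \text{ with } y+h\in[0,1]^m .
\]
Such a valuation is concave along every nonnegative direction, so $v_i(\theta x)\ge\theta v_i(x)$ still holds.

\begin{theorem}\label{thm:dm}
If $r\le1/(1000\ln2m)$, there is a prior-free, truthful, individually rational mechanism that is budget balanced in expectation and has a constant approximation ratio.
\end{theorem}

We avoid the factor $H_t$ by pricing goods separately. The buyers place an order without seeing the supply, and it is filled with a probability that increases gradually with the supply of the scarcest good. Making this truthful for the sellers creates an exponentially small deficit, which we cover from a side market in one random good.

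For $e_{ij}>0$, let $\kappa_{ij}$ be the right derivative of $v_i$ at $e_i/2$ in coordinate $j$. Put $\kappa_{ij}=0$ if $e_{ij}=0$. If we build the bundle $e_i/2$ one good at a time, good $j$ adds at least $\kappa_{ij}e_{ij}/2$ to the value. Hence
\begin{equation}\label{eq:kappa}
\sum_j\kappa_{ij}e_{ij}\le2c_i .
\end{equation}
Also, as long as agent $i$ keeps at least $e_i/2$, selling good $j$ costs him at most $\kappa_{ij}$ per unit, whatever else he sells.

Define $g(\mu)=0$ for $\mu<\frac1{24}$, and $g(\mu)=\min\{1,e^{(\mu-1/12)/r}\}$ otherwise.

\subsection*{The Mechanism}

\begin{enumerate}
\item Place each agent independently and uniformly in $A$, $B$ or $S$. Agents in $A$ do not trade. The price of good $j$ is $p_j=12\sum_{i\in A}\kappa_{ij}e_{ij}$.

\item Seller $i\in S$ is \emph{eager} for $j$ if $\kappa_{ij}\le p_j$. Let $\mu$ be the minimum, over goods $j$, of the amount of $j$ owned by sellers eager for it. Let $\mu_i$ be the same quantity with $i$ counted as eager for all goods. Note that $\mu\le\mu_i\le\mu+r$.

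\item With probability $\frac12$, run the \emph{main market}. Draw $U$ uniformly from $[0,1)$.
\begin{enumerate}
\item Run VCG among the buyers over additional bundles $X_b\ge0$ whose sum $X$ has $X_j\le\frac1{48}$ for all $j$, with penalty $72\,p\cdot X$. If $U<g(\mu)$, the buyers receive these bundles and pay. Otherwise they do not trade.
\item If $U<g(\mu_i)$, seller $i$ may sell up to $24X_je_{ij}$ of each good $j$ at unit price $p_j$. Among his optimal responses, choose one that sells the maximum of every good for which he is eager.
\end{enumerate}

\item Otherwise, run the \emph{side market}. Pick a good $j$ uniformly at random and fix all holdings of the other goods. Run the resale auction for good $j$ alone, with prices $\rho_i=p_je_{ij}$ and markup $2$. Seller $i$ sells the fraction $y_i$ of his holding of $j$.
\end{enumerate}

The response required in Step 3(b) exists because $24X_je_{ij}\le e_{ij}/2$. When the buyers are served, every seller gets an offer and $\mu\ge\frac1{24}$. At least $24X_j\mu\ge X_j$ of each good $j$ is then bought, so the allocation is feasible.

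\begin{claim}
The mechanism is truthful and individually rational.
\end{claim}

\begin{proof}
In the main market, whether the buyers are served does not depend on their reports. The offer to seller $i$ is determined by $p$, $X$, $U$ and $\mu_i$, none of which depends on his report. In the side market the restricted valuations are concave, and Lemma \ref{lem:resale}(b) applies. (Parts (a) and (b) of that lemma do not use the normalization $v_i(0)=0$.)
\end{proof}

\begin{claim}
The mechanism is budget balanced in expectation.
\end{claim}

\begin{proof}
Fix the roles. The side market never loses money. By \eqref{eq:vcg}, the expected profit of the main market is at least
\[
\big(72g(\mu)-24g(\mu+r)\big)\,p\cdot X .
\]
This is nonnegative if $\mu\ge\frac1{24}$, since then $g(\mu+r)\le e\,g(\mu)$. It is zero if $\mu+r<\frac1{24}$. In the remaining case $\frac1{48}\le\mu<\frac1{24}$, and the expected loss is at most
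\[
24e^{1-1/(24r)}\,p\cdot X\le\frac{p\cdot X}{2m}.
\]

We show that in this case the side market for a good $j$ with $p_j>0$ sells at least $X_j/2$. Suppose not. Eager sellers have capacity at least $\frac12$, so at least $\mu/2\ge X_j/2$ is on offer, and some of it is unsold. Also, some buyer $b$ gets less than $X_{bj}$.

By optimality in the main market, removing a small amount $h$ of good $j$ from $e_b+X_b$ would cost $b$ at least $72p_jh$. By decreasing marginals, adding $h$ to his smaller bundle in the side market is worth at least as much. The penalty grows by only $2p_jh$, which contradicts optimality in the side market.

By Lemma \ref{lem:resale}(a), the side market for $j$ makes a profit of at least $p_jX_j/2$. The average over $j$ is $p\cdot X/(2m)$, which covers the loss.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dm}]
It remains to bound the ratio. Let $M_j$ be a median of the numbers $\kappa_{ij}$, weighted by $e_{ij}$. Let $F$ be the event that for every good $j$, the agents of $A$ with $\kappa_{ij}\ge M_j$ own at least $\frac1{12}$ of it, and so do the agents of $S$ with $\kappa_{ij}\le M_j$. Each of these amounts has expectation at least $\frac16$. By a Chernoff bound, $F$ fails with probability at most $2me^{-1/(48r)}\le\frac1{12}$.

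Under $F$ we have $p_j\ge M_j$ for all $j$, so $\mu\ge\frac1{12}$ and $g(\mu)=1$. By \eqref{eq:kappa}, $\sum_jp_j\le24C$. Comparing with the bundles $o_b/48$, the buyers' value in the main market is then at least $\frac1{48}\sum_{b\in B}v_b(o_b)-36C$.

For each agent $b$, $\Pr[b\in B\text{ and }F]\ge\frac14$. Hence $\ALG\ge\OPT/384-18C$. By \eqref{eq:initial}, the ratio is at most $384\cdot19$.
\end{proof}

\section{Two-Sided Markets}\label{sec:two}

\begin{theorem}\label{thm:two}
For two-sided markets with concave valuations and $r\le\frac12$ there is a deterministic, prior-free, truthful, individually rational and budget balanced mechanism with ratio $O(m^r\log(2m)\log n)$.
\end{theorem}

By Theorem \ref{thm:lower}, the exponent is optimal for every fixed $r=1/k$.

The mechanism assembles one lot by a deferred-acceptance auction \cite{MS20}, and sells it through the auction with a global reserve of \cite{BD14}. The work lies in keeping the cost of the lot low. For two owners per good, this task is close to frugal procurement of a vertex cover \cite{CEGP10,KSM10}.

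We may assume that $r\ge1/(2+\ln m)$, since raising $r$ to this value changes $m^r$ by a factor of at most $e$. In this section, set
\[
\delta=\frac1{4(1+r\ln m)},\qquad \overline W=me^{1/r},\qquad \gamma=\overline W^{\,r/(1-2\delta)} .
\]
Then $e\le\gamma\le e^2m^r$.

\subsection*{The Mechanism}

Each seller is \emph{active}, \emph{locked} or \emph{dismissed}. Those who are not dismissed are called \emph{remaining}. Initially all sellers are active, every good has weight $w_j=1$, and no good is \emph{secured}. Repeat the following round while there is an active seller.

\begin{enumerate}
\item Let $W=\sum_jw_j$, $\pi_j=w_j/W$, $d_i=\sum_j\pi_je_{ij}$ and $\hat d_i=\min\{d_i,1/\gamma\}$.
\item Dismiss the active seller $i^*$ with the largest ratio $c_i/\hat d_i$, breaking ties by index. Call this ratio $\lambda$. Quote the price $\lambda\hat d_i$ to every other active seller $i$.
\item Multiply each $w_j$ by $1+(\gamma-1)e_{i^*j}/r$. Stop if $d_{i^*}>1/\gamma$, or if the total weight is now at least $\overline W$.
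\item For each unsecured good $j$, check whether there is a remaining seller without whom the remaining sellers own less than $\delta$ of $j$. If so, lock one such seller and declare $j$ secured.
\end{enumerate}

For each seller who remains at the end, let $\rho_i$ be his lowest quote, and let $T$ be the sum of these prices. Sell $\delta$ of every good to the buyers by VCG, with penalty $T\cdot H_\ell$ when $\ell$ buyers get nonzero bundles. If anything is sold, each remaining seller gives up his whole endowment for $\rho_i$. Otherwise there is no trade.

\begin{claim}
The mechanism is feasible, truthful, individually rational and budget balanced.
\end{claim}

\begin{proof}
If dismissed sellers own $R_j$ of good $j$, then $w_j\ge\gamma^{R_j/r}$. Whenever Step 4 is reached, $w_j<\overline W$, so the remaining sellers own more than $2\delta$ of $j$. A seller locked for $j$ thus owns more than $\delta$ of it, and he is never dismissed. If a good is unsecured at the start of a round, then at least $\delta$ of it survives any one dismissal. (In the first round this holds because $1-r\ge\delta$.) So at least $\delta$ of every good remains at the end.

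Fix the other reports. All reports with which seller $i$ remains to the end produce the same rounds, and hence the same $\rho_i$, the same $T$ and the same outcome. If such a report exists, he remains when he reports $c_i<\rho_i$ and is dismissed when he reports $c_i>\rho_i$. A dismissed seller does not trade. This gives truthfulness and individual rationality for the sellers.

The buyers take part in VCG. If $\ell\ge1$ of them are served, then by \eqref{eq:vcg} each of these pays at least $T/\ell$.
\end{proof}

\begin{claim}
$T\le4\gamma C/r$.
\end{claim}

\begin{proof}
Call a round \emph{regular} if $d_{i^*}\le1/\gamma$, so that $c_{i^*}=\lambda d_{i^*}$. Only the last round can be irregular. Summing over regular rounds,
\begin{equation}\label{eq:regular}
\sum\lambda\,d_{i^*}\le C .
\end{equation}

Consider first the sellers who are active at the end, if there are any. They were quoted in every round, and the quotes of a round sum to at most its $\lambda$. We show that some round has $\lambda\le\gamma C$. If the last round is irregular, it has $\lambda=\gamma c_{i^*}$. Otherwise all rounds are regular and the total weight reached $\overline W$. Then
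\[
\frac1r=\ln\frac{\overline W}{m}\le\frac\gamma r\sum d_{i^*},
\]
and \eqref{eq:regular} gives the required round. These sellers therefore cost at most $\gamma C$.

Now consider a locked seller $i$, and let $j$ be the good that first locked him. At that time $R_j>1-r-\delta$. Hence $w_j\ge\overline W/\gamma$, and also $w_j\ge\sqrt e>\frac32$. Summing the increments of $w_j$ over the rounds up to that time,
\[
\frac{\overline W}{3\gamma}\le w_j-1\le\frac{\gamma\overline W}{r}\sum\pi_je_{i^*j}.
\]
These rounds are regular, and each has $\lambda\ge\gamma\rho_i$. Therefore
\[
\rho_i\le\frac{3\gamma}{r}\sum\lambda\,\pi_je_{i^*j}.
\]
Distinct locked sellers correspond to distinct goods. Summing over them and using \eqref{eq:regular}, they cost at most $3\gamma C/r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
The sellers contribute at most $C$ to $\OPT$. Comparing the auction's outcome with the bundles $\delta o_b$ gives
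\[
\ALG\ge\delta(\OPT-C)-4\gamma H_nC/r .
\]
By \eqref{eq:initial}, the ratio is $O(\gamma H_n/(r\delta))$. Finally, $\gamma\le e^2m^r$ and $1/(r\delta)\le8(1+\ln m)$.
\end{proof}

\appendix

\section{Missing Proofs of Section \ref{sec:lower}}

\subsection*{Proof of Proposition \ref{prop:monopoly}}

Let the owner and one other agent, the buyer, value this good linearly at $s$ and $v$ per unit. Let all other values be zero. Write $x(s,v)$ for the buyer's expected amount of the good, and $P(v)$ for his expected payment when $s=0$. Suppose that the ratio is $\alpha<\infty$.

At $s=v/(2\alpha)$ the guarantee gives $s+v\,x(s,v)\ge v/\alpha$, so $x(s,v)\ge1/(2\alpha)$. By individual rationality the owner receives at least $v/(4\alpha^2)$ in expectation. By truthfulness he receives no less when $s=0$. The agents with zero valuations cannot be charged, so budget balance gives $P(v)\ge v/(4\alpha^2)$ for all $v>0$.

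Choose $v_0$ such that $x(0,v_0)$ is within $1/(8\alpha^2)$ of $\sup_vx(0,v)$. The buyer does not gain by reporting $v_0$, so $P(v)\le P(v_0)+v/(8\alpha^2)$. For large $v$ this is a contradiction. \qed

\end{document}
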